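\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Average transposition distance of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\td{\operatorname{td}}
\def\inv{\operatorname{inv}}
\def\eps{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We prove that the average number of block transpositions needed to sort a permutation of $n$ letters is asymptotic to $n/2$, and that the spin parity of translation surfaces gives a new lower bound for this sorting problem. Both proofs use the surgeries on products of two long cycles with which Delecroix counted Rauzy classes.
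\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi=(\pi_1\,\pi_2\ldots\pi_n)\in S_n$ be a permutation written as a word, and let $0\le i<j<k\le n$. The \emph{block move} with cuts $i,j,k$ exchanges two adjacent factors of $\pi$ and produces the word
\[
\pi_1\ldots\pi_i\quad \pi_{j+1}\ldots\pi_k\quad \pi_{i+1}\ldots\pi_j\quad \pi_{k+1}\ldots\pi_n .
\]
In the theory of genome rearrangements such a move is called a \emph{transposition}. As an example, three moves sort the reversed word of length four:
\[
[4][3\,2]\,1\ \longrightarrow\ 3\,[2][4\,1]\ \longrightarrow\ [3\,4][1\,2]\ \longrightarrow\ 1\,2\,3\,4 .
\]

\begin{definition}
The \emph{transposition distance} $\td(\pi)$ is the least number of block moves that transform $\pi$ into $(1\,2\ldots n)$.
\end{definition}

This distance was introduced by V.~Bafna and P.~Pevzner \cite{BP98}, who bounded it from below in terms of cycles. L.~Bulteau, G.~Fertin and I.~Rusu \cite{BFR12} proved that it is NP-hard to compute. I.~Elias and T.~Hartman \cite{EH06} showed how to approximate it within a factor $11/8$.

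H.~Eriksson, K.~Eriksson, J.~Karlander, L.~Svensson and J.~W\"astlund \cite{EEKSW01} proved that $\td(\pi)\le\lfloor(2n-2)/3\rfloor$ for $n\ge 9$. The reversed word has distance $\lfloor n/2\rfloor+1$ for $n\ge3$ \cite{Christie98,EEKSW01}. A computer search in \cite{EEKSW01} found longer distances for $n=13$ and $n=15$, and these examples were extended to all larger odd $n$ in \cite{EH06}.

How many moves does a typical permutation need? When the two exchanged factors are not required to be adjacent, the distance is given by a formula \cite{Christie96}, and its mean was computed by M.~B\'ona and R.~Flynn \cite{BF09}. For block moves, the results above place the mean between $n/2-O(\log n)$ and $2n/3$. To our knowledge the leading constant has remained undetermined, and no constant below $2/3$ has been proved. We show in this article that it equals $1/2$. We also give a parity obstruction which prevents many permutations from reaching the bound of Bafna and Pevzner.

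\section{Main results}

Set $N=n+1$ and identify $\{0,1,\ldots,n\}$ with $\ZZ/N$. To $\pi\in S_n$ we attach the two $N$-cycles $\tau_\pi=(0\ \pi_1\ldots\pi_n)$ and $\iota=(0\ 1\ldots n)$, and the permutation
\begin{equation}\label{eq:sigma}
\sigma_\pi=\iota^{-1}\tau_\pi,\qquad\text{that is}\qquad \sigma_\pi(x)=\tau_\pi(x)-1 .
\end{equation}
The \emph{profile} of $\pi$ is the partition $p$ of $N$ given by the cycle lengths of $\sigma_\pi$. We write $l(p)$ for its number of parts and $l_{odd}(p)$ for its number of odd parts. The bound of \cite{BP98} reads
\begin{equation}\label{eq:BP}
\td(\pi)\ \ge\ b(\pi):=\frac{N-l_{odd}(p)}{2}.
\end{equation}
The description of this bound through products of long cycles is well known, see \cite{DL07}.

The same equation governs a problem of dynamical origin. V.~Delecroix \cite{Delecroix} counts the permutations in a Rauzy class by viewing a solution of \eqref{eq:sigma} as a translation surface with one cylinder. Following G.~Boccara \cite{Boccara80}, he removes letters from both cycles and so compares the solutions in consecutive degrees. He follows two invariants along this surgery, the profile and the \emph{spin parity}. We apply this idea to the sorting problem, with a surgery that is itself a block move.

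Let $H_n=1+\frac12+\dots+\frac1n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\pi$ be uniformly distributed in $S_n$. Then
\[
\frac{n-H_n}{2}\ \le\ \EE\,\td(\pi)\ \le\ \frac{n+1}{2}+18\sqrt{n+1}\;H_{n+1}^{5/2},
\]
and for every $t>0$
\[
\PP\big(|\td(\pi)-\EE\,\td(\pi)|\ge t\big)\le 2e^{-2t^2/n}.
\]
The upper bound on the mean also holds for the number of moves made by an explicit randomized sorting algorithm, whose expected running time on a uniform input is polynomial.
\end{theorem}

The lower bound is a consequence of \cite{BP98} and \cite{BF09}; the upper bound is the new part. For each $\eta>0$, the theorem shows that all but an exponentially small proportion of $S_n$ lies at a distance between $(\frac12-\eta)n$ and $(\frac12+\eta)n$ from the identity. It also shows that the algorithm is optimal up to a factor $1+o(1)$ with probability tending to $1$.

We turn to the spin parity. For $S\subset\{1,\ldots,n\}$, let $\inv_\pi(S)$ be the number of inversions of the subword of $\pi$ formed by the letters of $S$.

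\begin{definition}
The \emph{Gauss sum} of $\pi$ is $\displaystyle G(\pi)=\sum_{S\subset\{1,\ldots,n\}}(-1)^{\inv_\pi(S)}$.
\end{definition}

We shall see that $G(\pi)\neq0$ exactly when the profile has only odd parts. In that case $G(\pi)<0$ means that the associated surface has even spin parity.

\begin{theorem}\label{thm:spin}
If $G(\pi)<0$, then $\td(\pi)\ge b(\pi)+1$.
\end{theorem}

The formulas of Boccara and Delecroix count the permutations to which this applies.

\begin{corollary}\label{cor:count}
For $n$ large, the inequality \eqref{eq:BP} is strict for at least $0.79\;n!/\sqrt n$ permutations of $S_n$. For every even $n$, at least
\[
n!\left(\frac1{n+2}-\frac1{2^{n/2+1}}\right)
\]
permutations of $S_n$ need $n/2+1$ moves or more.
\end{corollary}

For $n=4,6,8,10$ the last expression equals $1$, $45$, $2772$, $245700$. The true numbers, obtained by exhaustive computation \cite{OEIS}, are $1$, $45$, $2836$, $255053$. The spin parity also accounts for the exceptional degrees $13$ and $15$.

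\begin{theorem}\label{thm:two}
Let $L$ and $L'$ be positive integers with $L\equiv4,6 \pmod 8$, $L'\equiv0,2\pmod 8$ and $L'\ge8$. Set $n=L+L'+1$. Then
\[
\td\big(L\ \ldots\ 2\ 1\quad L+1\quad n\ \ n-1\ \ldots\ L+2\big)=\frac{n+3}2 .
\]
\end{theorem}

The first cases are $(L,L')=(4,8)$ and $(4,10)$, for which $n=13$ and $n=15$. This family matches the lower bound of \cite{EH06} for the maximum of $\td$ on $S_n$ and does not improve it. We do not determine that maximum, nor the second term in the expansion of the mean.

\medskip

Section~\ref{sec:cycles} describes block moves in terms of long cycles and states the results of \cite{Boccara80} and \cite{Delecroix} that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:average}. Section~\ref{sec:spin} contains the proofs of Theorems~\ref{thm:spin} and~\ref{thm:two} and of Corollary~\ref{cor:count}.

\subsection*{Overview of the proofs}

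To reach $n/2$, nearly every move has to dispose of two letters. Each letter $u$ offers one candidate for such a move, and a sign $\eps_u$ tells whether the candidate is available. When it is, the move and the removal of two letters send the uniform distribution in degree $N$ to the uniform distribution in degree $N-2$ (Lemma~\ref{lem:removal}). This is our version of the recursion of Boccara and Delecroix.

The difficulty is that the candidate is available only half of the time. Searching for an available one biases the distribution, and the bias may accumulate over the $N/2$ steps. We remove it exactly at every step by spending a few additional moves. A single block move reverses many signs at once. With weights taken from the discrete arcsine law, the corrections required by the $N$ candidates add up to an explicit flow on the set of long cycles (Lemma~\ref{lem:weights}). They cancel to a large extent, and the expected cost in degree $N$ is only $O(N^{-1/2}\log^{5/2}N)$ (Proposition~\ref{prop:cancel}).

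For the lower bounds, a sorting that reaches \eqref{eq:BP} from a profile with odd parts must split a cycle into three odd cycles at each step. Such a move doubles the Gauss sum (Proposition~\ref{prop:gauss}). It therefore preserves the spin parity, as does the splitting into odd parts in \cite[Section~4.2]{Delecroix}.

\section{Permutations, block moves and long cycles}\label{sec:cycles}

\subsection{Circular words}

Let $\CC_N$ be the set of $N$-cycles of $\ZZ/N$, which we regard as circular words. The map $\pi\mapsto\tau_\pi$ is a bijection from $S_n$ to $\CC_N$. Permutations are composed from right to left.

Let $\tau\in\CC_N$ and let $m$ be a set of three letters, named $a,b,c$ in the cyclic order of $\tau$. Cutting $\tau$ after each of them gives three \emph{blocks}. The cycle
\[
\tau^m=\tau\circ(a\ b\ c)
\]
consists of the same three blocks in the opposite cyclic order. In particular $(\tau^m)^m=\tau$. If the words are read from the letter $0$, then $\tau\mapsto\tau^m$ is the block move whose cuts follow $a$, $b$ and $c$. Hence $\td(\pi)$ is the least number of operations $\tau\mapsto\tau^m$ leading from $\tau_\pi$ to $\iota$. This circular point of view is used in \cite{EEKSW01}.

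\subsection{Splitting and collapsing of cycles}

The move above replaces $\sigma=\iota^{-1}\tau$ by $\sigma'=\sigma\circ(a\ b\ c)$. The following lemma is standard.

\begin{lemma}\label{lem:cases}
The cycles of $\sigma$ that avoid $a,b,c$ are cycles of $\sigma'$. For the others there are four cases.
\begin{enumerate}
\item If $a,b,c$ lie in three cycles, these collapse into one.
\item If they lie in exactly two cycles, these are replaced by two cycles.
\item If they lie in one cycle in the order $a,b,c$, it remains one cycle.
\item If they lie in one cycle in the order $a,c,b$, it splits into three. The new lengths are the numbers of steps of $\sigma$ from $a$ to $c$, from $c$ to $b$ and from $b$ to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $\sigma'$ sends $a,b,c$ to $\sigma(b),\sigma(c),\sigma(a)$ and agrees with $\sigma$ elsewhere. It suffices to cut the cycles after $a,b,c$ and to follow the three resulting paths.
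\end{proof}

A move therefore changes $l_{odd}$ by $-2$, $0$ or $2$. Since the identity has $l_{odd}=N$, this proves \eqref{eq:BP}. We call \emph{odd splitting} a move of the fourth kind that creates three odd cycles. If all cycles are odd, the only moves that increase $l_{odd}$ are the odd splittings.

\subsection{Standard permutations and spin parity}\label{sec:standard}

We recall what we need from \cite[Sections~3.3 and~4]{Delecroix}; the spin parity itself goes back to \cite{Johnson80,KZ03}. Adding two letters $r,r'$ to $\pi$ gives the standard permutation
\[
\hat\pi=\begin{pmatrix} r&1&\ldots&n&r'\\ r'&\pi_1&\ldots&\pi_n&r\end{pmatrix}.
\]
It defines a translation surface made of one cylinder, whose two boundaries are labeled by $\iota$ and $\tau_\pi$. The cone angles of this surface are given by the profile of $\pi$.

Identify the subsets of the alphabet of $\hat\pi$ with vectors over $\FF_2$. The quadratic form $\hat q$ of the surface takes the value $1$ on each letter, and its polar form pairs two letters exactly when they appear in opposite orders in the two lines. When the profile has only odd parts, $\hat q$ vanishes on the kernel of its polar form. The sum $\sum_T(-1)^{\hat q(T)}$ is then nonzero, and the \emph{spin parity} is odd or even according as this sum is negative or positive.

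\begin{lemma}\label{lem:dictionary}
If the profile of $\pi$ has only odd parts, then $G(\pi)\ne0$, and the spin parity is even if and only if $G(\pi)<0$.
\end{lemma}

\begin{proof}
The letters $r$ and $r'$ cross each other and all other letters. For $S\subset\{1,\ldots,n\}$ we thus have, modulo $2$,
\[
\hat q(S)=|S|+\inv_\pi(S),\qquad \hat q(S\cup\{r,r'\})=\hat q(S)+1,\qquad
\hat q(S\cup\{r\})=\hat q(S\cup\{r'\})=\inv_\pi(S)+1 .
\]
It follows that $\sum_T(-1)^{\hat q(T)}=-2G(\pi)$.
\end{proof}

Fix a permutation $\sigma$ of cycle type $p$, with odd parts. Let $c(p)$ be the number of pairs of $N$-cycles $(\tau_t,\tau_b)$ such that $\sigma=\tau_t\tau_b^{-1}$. Let $d(p)$ be the number of these pairs with odd spin parity minus the number with even spin parity.

\begin{theorem}[{\cite{Boccara80}, \cite[Section~4.3]{Delecroix}}]\label{thm:cd}
Let $p=(n_1,\ldots,n_k)$ be a partition of $N$ into odd parts. Then
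\[
c(p)=\frac{2\,(N-1)!}{N+1}\sum_{I\subset\{2,\ldots,k\}}\binom{N}{\sum_{i\in I}n_i}^{-1}
\qquad\text{and}\qquad
d(p)=\frac{(N-1)!}{2^{(N-k)/2}}.
\]
\end{theorem}

\section{From the removal of letters to the average distance}\label{sec:average}

Until Section~\ref{sec:proofmain} we assume $N\ge5$. Expectations refer to the uniform distribution on $\CC_N$, and $m$ ranges over the subsets of $\ZZ/N$ with three elements.

\subsection{Removing two letters with one move}

\begin{definition}
Let $\tau\in\CC_N$, $u\in\ZZ/N$ and $v=\tau(u)$. If $v\in\{u+1,u+2\}$ we set $\eps_u(\tau)=0$. Otherwise the four letters $u,v,u+1,v-1$ are distinct, and we set
\begin{equation}\label{eq:sign}
\eps_u(\tau)=\begin{cases}
+1&\text{if }\tau=(u\ \ v\ \ X\ \ u+1\ \ Y\ \ v-1\ \ Z),\\
-1&\text{if }\tau=(u\ \ v\ \ X\ \ v-1\ \ Y\ \ u+1\ \ Z),
\end{cases}
\end{equation}
where $X,Y,Z$ are words, possibly empty.
\end{definition}

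Exchanging the letters $u+1$ and $v-1$ shows that $\EE\,\eps_u=0$.

When $\eps_u(\tau)\ge0$ we define the \emph{reduction of $\tau$ at $u$} as follows.
\begin{enumerate}
\item[(a)] If $v=u+1$, we make no move and erase $u+1$.
\item[(b)] If $v=u+2$, we bring $u+1$ between $u$ and $v$ by one block move. We then erase $u+1$ and $u+2$.
\item[(c)] If $\eps_u(\tau)=1$, we exchange the blocks $[v\ X]$ and $[u+1\ \ Y\ \ v-1]$ and obtain
\[
(u\ \ u+1\ \ Y\ \ v-1\ \ v\ \ X\ \ Z).
\]
We then erase $u+1$ and $v-1$.
\end{enumerate}
In each case the $M$ remaining letters are renamed $0,1,\ldots,M-1$ in the cyclic order of $\iota$, starting from $u$. This gives $\bar\tau\in\CC_M$, with $M=N-1$ in case (a) and $M=N-2$ otherwise.

Every erased letter is already next to its correct neighbor and can be carried along with it. So any sorting of $\bar\tau$ lifts, with the same number of moves, to a sorting of the word obtained before the erasure. Moves that create two correct adjacencies are classical \cite{Christie98,EEKSW01}. What matters here is their effect on the uniform distribution.

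\begin{lemma}\label{lem:removal}
Fix $u$ and one of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}. If $\tau$ is uniform among the cycles in that case, then $\bar\tau$ is uniform in $\CC_M$.
\end{lemma}

\begin{proof}
We count the preimages of a given $\bar\tau$. In case (a) there is one. In case (b) there are $N-2$, one for each position of the letter $u+1$.

In case (c), let $\bar v\in\{1,\ldots,M-1\}$ be the new name of $v$. Its value determines $v=u+\bar v+2$ and hence the old names of all the letters. Write $\bar\tau=(0\ Y\ \bar v\ W)$. The preimages with this value of $\bar v$ correspond to the $|W|+1$ factorizations $W=XZ$. As $\bar v$ varies, $|W|+1$ takes each of the values $1,\ldots,M-1$ once. There are thus $M(M-1)/2$ preimages, whatever $\bar\tau$ is.
\end{proof}

\subsection{Reversing the signs}

\subsubsection{Arcsine weights}

Let $\kappa(j)=4^{-j}\binom{2j}{j}$, so that $\sum_j\kappa(j)x^j=(1-x)^{-1/2}$. We use the two properties
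\begin{equation}\label{eq:kappa}
\sum_{i+j=k}\kappa(i)\kappa(j)=1\qquad\text{and}\qquad \kappa(j)^2\le\frac1{j+1}.
\end{equation}
The first one, which defines the discrete arcsine law, is obtained by squaring the series. The second one follows by induction from $\kappa(j+1)/\kappa(j)=(2j+1)/(2j+2)$.

Suppose that $\eps_u(\tau)\neq0$. We say that $m$ \emph{separates} $u$ if it has one cut in each of the words $X,Y,Z$ of \eqref{eq:sign}. Cuts at the ends of these words are allowed, so that a word of length $k$ offers $k+1$ positions. Equivalently, the pair $u\,v$, the letter $u+1$ and the letter $v-1$ lie in three different blocks. The cuts then give factorizations $X=X'X''$, $Y=Y'Y''$, $Z=Z'Z''$, and we set
\[
\lambda_u(\tau,m)=\kappa(|X'|)\,\kappa(|X''|)\,\kappa(|Y'|)\,\kappa(|Y''|)\,\kappa(|Z'|)\,\kappa(|Z''|).
\]
In all other situations we set $\lambda_u(\tau,m)=0$. Finally, let
\[
F(\tau,m)=\sum_{u\in\ZZ/N}\eps_u(\tau)\,\lambda_u(\tau,m).
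\]

\begin{lemma}\label{lem:weights}
For every $\tau$ and $m$,
\[
F(\tau^m,m)=-F(\tau,m)\qquad\text{and}\qquad \sum_m F(\tau,m)=\sum_u\eps_u(\tau).
\]
\end{lemma}

\begin{proof}
Suppose that $m$ separates $u$ in $\tau$. The cycle $\tau^m$ has the same three blocks, so $u$ is still followed by $v$, and $m$ separates $u$ in $\tau^m$. The six lengths that define $\lambda_u$ are the numbers of letters on either side of $u\,v$, of $u+1$ and of $v-1$ within their blocks. They are unchanged. The cyclic order of the blocks is reversed, so $\eps_u(\tau^m)=-\eps_u(\tau)$. Since $\tau\mapsto\tau^m$ is an involution, $m$ separates the same letters in $\tau$ and in $\tau^m$. This proves the first identity.

By \eqref{eq:kappa}, $\sum_m\lambda_u(\tau,m)=1$ whenever $\eps_u(\tau)\ne0$. This proves the second one.
\end{proof}

\subsubsection{Cancellation}

Adding up absolute values would only give $\sum_m|F(\tau,m)|\le N$. The signs save almost a factor $\sqrt N$.

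\begin{proposition}\label{prop:cancel}
We have $\displaystyle\sum_m\EE\,|F(\tau,m)|\le18\sqrt N\,H_N^{5/2}$.
\end{proposition}

\begin{proof}
We first estimate a single weight. By \eqref{eq:kappa}, for $0\le k<N$,
\[
\sum_{i+j=k}\kappa(i)^2\kappa(j)^2\le\sum_{i+j=k}\frac1{(i+1)(j+1)}=\frac{2H_{k+1}}{k+2}\le\frac{2H_N}{k+1}.
\]
If $\eps_u(\tau)\ne0$, set $x=|X|+1$, $y=|Y|+1$ and $z=|Z|+1$. Then $\sum_m\lambda_u(\tau,m)^2\le 8H_N^3/(xyz)$. Conditionally on $\eps_u\neq0$, the triple $(x,y,z)$ is uniform among the $\binom{N-2}2$ triples of positive integers with sum $N-1$. For these triples
\[
\sum\frac1{xyz}=\frac1{N-1}\sum\left(\frac1{xy}+\frac1{yz}+\frac1{zx}\right)\le\frac{3H_N^2}{N-1}.
\]
Therefore
\begin{equation}\label{eq:diagonal}
\sum_m\EE\,\lambda_u(\tau,m)^2\le\frac{48\,H_N^5}{(N-1)(N-2)(N-3)}.
\end{equation}

Next we expand $F(\tau,m)^2$ as a sum over pairs $(u,u')$. Let $Q_u=\{u,\,u+1,\,\tau(u),\,\tau(u)-1\}$. Each of these four letters is a bijective function of $u$. For given $\tau$ and $u$, there are thus at most $16$ letters $u'$, including $u$, such that $Q_{u'}$ meets $Q_u$. By the inequality $2\lambda_u\lambda_{u'}\le\lambda_u^2+\lambda_{u'}^2$, these pairs contribute at most $16\sum_u\lambda_u(\tau,m)^2$.

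We claim that the other pairs contribute zero once we sum over $\tau$ and $m$. Fix $u,v,u',v'$ such that the eight letters $u,u+1,v,v-1,u',u'+1,v',v'-1$ are distinct. Let $\theta$ exchange $u+1$ and $v-1$. The map $(\tau,m)\mapsto(\theta\tau\theta,\theta(m))$ is an involution of the set of pairs with $\tau(u)=v$ and $\tau(u')=v'$. It exchanges two letters of the circular word and leaves the cuts in place. Hence it preserves $\lambda_u$, $\lambda_{u'}$ and $\eps_{u'}$, and it changes the sign of $\eps_u$. The claim follows.

By the Cauchy--Schwarz inequality and \eqref{eq:diagonal},
\[
\Big(\sum_m\EE|F(\tau,m)|\Big)^2\le\binom N3\sum_m\EE\,F(\tau,m)^2
\le\binom N3\frac{16N\cdot48\,H_N^5}{(N-1)(N-2)(N-3)}=\frac{128\,N^2H_N^5}{N-3}.
\]
For $N\ge5$ the right side is at most $320\,NH_N^5$.
\end{proof}

\subsection{One round of the algorithm}

We turn the flow $F$ into a random walk with a stopping rule. The construction is modeled on the local stopping rules of L.~Lov\'asz and P.~Winkler \cite{LW95}. Put
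\[
f(\tau,m)=\frac{\max(-F(\tau,m),0)}N,\qquad
r(\tau,u)=\frac{1+\eps_u(\tau)}N,\qquad
T(\tau)=\sum_mf(\tau,m)+\sum_ur(\tau,u).
\]
By Lemma~\ref{lem:weights}, $f(\tau,m)-f(\tau^m,m)=-F(\tau,m)/N$, and the sum of this quantity over $m$ is $1-\sum_ur(\tau,u)$. This gives the conservation law
\begin{equation}\label{eq:conservation}
T(\tau)=1+\sum_mf(\tau^m,m).
\end{equation}
In particular $T(\tau)\ge1$.

A \emph{round} is the following random process. When the current cycle is $\tau$:
\begin{itemize}
\item with probability $f(\tau,m)/T(\tau)$, we replace $\tau$ by $\tau^m$ and continue; this is a \emph{correcting move};
\item with probability $r(\tau,u)/T(\tau)$, we reduce $\tau$ at $u$ and the round ends.
\end{itemize}
Since $r(\tau,u)=0$ when $\eps_u(\tau)=-1$, the reduction is always defined.

\begin{proposition}\label{prop:round}
Start a round from a uniform element of $\CC_N$. The expected number of correcting moves is at most $9H_N^{5/2}/\sqrt N$. The round ends almost surely, and conditionally on its degree $M$ the resulting cycle is uniform in $\CC_M$.
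\end{proposition}

\begin{proof}
Let $\nu_k(\tau)/(N-1)!$ be the expected number of occurrences of $\tau$ among the first $k$ states of the round. Then $\nu_0=0$ and
\[
\nu_{k+1}(\tau)=1+\sum_m\frac{\nu_k(\tau^m)}{T(\tau^m)}\,f(\tau^m,m).
\]
By induction and \eqref{eq:conservation}, $\nu_k\le T$ for every $k$. So the increasing limit $\nu$ satisfies $\nu\le T$. The expected number of correcting moves is
\[
\EE\sum_m\frac{\nu(\tau)}{T(\tau)}f(\tau,m)\le\EE\sum_mf(\tau,m)=\frac1{2N}\sum_m\EE|F(\tau,m)|,
\]
where the last equality comes from the antisymmetry of $F$. Proposition~\ref{prop:cancel} gives the announced bound. In particular the round ends almost surely.

The probability that it ends with the reduction of $\tau$ at $u$ is
\[
\frac{\nu(\tau)}{T(\tau)}\cdot\frac{r(\tau,u)}{(N-1)!}\ \le\ \frac{1+\eps_u(\tau)}{N!}.
\]
Summed over $\tau$ and $u$, the left side gives $1$. So does the right side, because $\EE\,\eps_u=0$. Equality must therefore hold for every $(\tau,u)$. Consequently, given $u$ and the case (a), (b) or (c), the cycle being reduced is uniform among the cycles in that case. We conclude with Lemma~\ref{lem:removal}.
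\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\subsubsection{The mean}

The algorithm performs rounds until at most four letters remain, and then sorts them optimally. Let $a_N$ be its expected number of moves on a uniform element of $\CC_N$. For $N\le4$ we have $a_N\le N/2$ by inspection. For $N\ge5$, let $\alpha$ be the probability that the first round ends in case (a). Proposition~\ref{prop:round} gives
\[
a_N\le\frac{9H_N^{5/2}}{\sqrt N}+\alpha\,a_{N-1}+(1-\alpha)(1+a_{N-2}).
\]
By induction,
\[
a_N\le\frac N2+\sum_{k=1}^N\frac{9H_k^{5/2}}{\sqrt k}\le\frac N2+18\sqrt N\,H_N^{5/2}.
\]
As $\EE\,\td(\pi)\le a_N$, the upper bound is proved. Each step requires $O(N^4)$ weights, which are dyadic rationals with $O(N)$ digits, and the expected number of steps is $O(N)$. The expected running time is thus polynomial.

For the lower bound, \eqref{eq:BP} gives $\td(\pi)\ge(N-l(p))/2$. The right side is the block interchange distance \cite{Christie96}. By \cite{BF09} its mean is
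\[
\frac12\left(n+1-H_n-\frac1{\lfloor(n+2)/2\rfloor}\right)\ge\frac{n-H_n}2.
\]

\subsubsection{Concentration}

Start from the word $0$. For $i=1,\ldots,n$, insert the letter $i$ immediately after a letter $x_i$ chosen uniformly in $\{0,\ldots,i-1\}$, independently of the other choices. The final word is $0\,\pi_1\ldots\pi_n$ with $\pi$ uniform.

Call $j$ a descendant of $i$ if $x_j$ is $i$ or a descendant of $i$. The letter $i$ and its descendants form a factor of the final word. Neither this factor nor the order of the other letters depends on $x_i$. Changing $x_i$ therefore alters $\pi$ by at most one block move, and $\td(\pi)$ by at most $1$.

The bounded differences inequality \cite{McDiarmid89} states that a function of $n$ independent variables with this property deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/n}$. This completes the proof of Theorem~\ref{thm:main}. \qed

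\section{Spin parity and optimal sorting}\label{sec:spin}

\subsection{The quadratic form along the cycles of $\sigma$}

Fix $\pi\in S_n$ and write $\sigma=\sigma_\pi$. We identify subsets of $\{1,\ldots,n\}$ with vectors of $\FF_2^n$, with basis $e_1,\ldots,e_n$, and we set $e_0=e_N=0$. The function $q=\inv_\pi \bmod 2$ is a quadratic form. Its polar form $\Omega$ satisfies $\Omega(e_a,e_b)=1$ exactly when $a$ and $b$ form an inversion.

In the word $0\,\pi_1\ldots\pi_n\,N$, the \emph{gap} $x\in\{0,\ldots,n\}$ is the space that follows the letter $x$. We write $x\prec y$ if $x$ is on the left of $y$. The symbol $[x\prec y]$ equals $1$ in that case and $0$ otherwise. Let $\ell_{xy}$ be the linear form that counts, modulo $2$, the letters of a subset lying between the gaps $x$ and $y$. Note that $\ell_{xy}+\ell_{yz}=\ell_{xz}$.

If $h\in\{1,\ldots,N\}$ is the letter on the right of the gap $x$, then $\sigma(x)=h-1$. We set $s_x=e_h+e_{h-1}$.

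\begin{lemma}\label{lem:paths}
Let $C$ be a cycle of $\sigma$.
\begin{enumerate}
\item Let $x\in C$, $1\le j<|C|$ and $y=\sigma^j(x)$. The vector $U=s_x+s_{\sigma(x)}+\dots+s_{\sigma^{j-1}(x)}$ satisfies
\[
\Omega(U,\cdot)=\ell_{xy}\qquad\text{and}\qquad q(U)=j-1+[x\prec y].
\]
\item The vector $U_C=\sum_{x\in C}s_x$ satisfies $\Omega(U_C,\cdot)=0$ and $q(U_C)=|C|-1$. For any two distinct gaps $x,y$ we have $\ell_{xy}(U_C)=|\{x,y\}\cap C|$.
\end{enumerate}
All these equalities hold modulo $2$.
\end{lemma}

\begin{proof}
Consider one step, from the gap $x$ before $h$ to the gap $\sigma(x)$ after $h-1$. A letter other than $h$ and $h-1$ is inverted with exactly one of them if and only if it lies between them. The letters $h$ and $h-1$ are inverted if and only if they both lie between the two gaps, that is, if and only if $x\prec\sigma(x)$. Hence
\[
\Omega(s_x,\cdot)=\ell_{x\sigma(x)}\qquad\text{and}\qquad q(s_x)=[x\prec\sigma(x)].
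\]
These formulas remain true for $h=1$ and $h=N$, where $s_x$ is $e_1$ or $e_n$. Summing the first one gives the statements about $\Omega$. The second one gives the value of $q$ when $j=1$ and when $|C|=1$.

Let $U$ be as in the first assertion, and let us add the step from $y$ to $z=\sigma(y)$. The vector $s_y$ consists of the letter on the right of the gap $y$ and of the letter $z$. The former lies between the gaps $x$ and $y$ if and only if $y\prec x$.

If $z\neq x$, the letter $z$ contributes $[x\prec z]+[y\prec z]$ to $\ell_{xy}(s_y)$. By induction on $j$,
\begin{align*}
q(U+s_y)&=q(U)+q(s_y)+\ell_{xy}(s_y)\\
&=\big(j-1+[x\prec y]\big)+[y\prec z]+\big([y\prec x]+[x\prec z]+[y\prec z]\big)=j+[x\prec z].
\end{align*}
If $z=x$, then $j=|C|-1$ and the letter $z$ contributes $[y\prec x]$. So $\ell_{xy}(s_y)=0$ and
\[
q(U_C)=j-1+[x\prec y]+[y\prec x]=|C|-1.
\]

Finally, $U_C$ is the sum over the gaps $w\in C$ of the two letters adjacent to $w$. Exactly one of these two letters lies between the gaps $x$ and $y$ if and only if $w\in\{x,y\}$.
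\end{proof}

For a linear form $\ell$, let $G_\ell=\sum_S(-1)^{q(S)+\ell(S)}$, so that $G_0=G(\pi)$. The substitution $S\mapsto S+U$ gives two rules:
\begin{align}
G_\ell&=(-1)^{q(U)}G(\pi)&&\text{if }\ell=\Omega(U,\cdot),\label{eq:rule1}\\
G_\ell&=0&&\text{if }\Omega(U,\cdot)=0\text{ and }q(U)+\ell(U)=1.\label{eq:rule2}
\end{align}
Taking $\ell=0$ and $U=U_C$ in \eqref{eq:rule2}, we see that $G(\pi)=0$ as soon as $\sigma$ has an even cycle.

\subsection{Effect of a block move, proof of Theorem~\ref{thm:spin}}

\begin{proposition}\label{prop:gauss}
Let $\pi'$ be obtained from $\pi$ by one block move.
\begin{enumerate}
\item If the move is an odd splitting, then $G(\pi')=2\,G(\pi)$.
\item If the cuts lie in exactly two cycles of $\sigma$, both odd, then $G(\pi')\in\{0,G(\pi)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\prec y\prec z$ be the gaps that are cut. The move reverses the relative order of two letters exactly when one is in each exchanged factor. So the quadratic form of $\pi'$ is $q+\ell_{xy}\ell_{yz}$. From the identity $2(-1)^{ab}=1+(-1)^a+(-1)^b-(-1)^{a+b}$ we get
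\begin{equation}\label{eq:skein}
2\,G(\pi')=G(\pi)+G_{\ell_{xy}}+G_{\ell_{yz}}-G_{\ell_{xz}}.
\end{equation}

For an odd splitting, Lemma~\ref{lem:cases} shows that $\sigma$ goes from $x$ to $z$, from $z$ to $y$ and from $y$ to $x$, each time in an odd number of steps. By Lemma~\ref{lem:paths}, $q$ takes the values $1$, $0$, $0$ on the three corresponding vectors. By \eqref{eq:rule1}, $G_{\ell_{xz}}=-G(\pi)$ and $G_{\ell_{yz}}=G_{\ell_{xy}}=G(\pi)$. The right side of \eqref{eq:skein} is then $4G(\pi)$.

In the second case, let $C$ be the cycle that contains a single cut. Two of the three linear forms in \eqref{eq:skein} have exactly one endpoint in $C$. Their sums vanish by \eqref{eq:rule2} applied to $U_C$. The third form joins two gaps of the same cycle, so its sum is $\pm G(\pi)$ by \eqref{eq:rule1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Since $G(\pi)\neq0$, all the cycles of $\sigma$ are odd. In a sorting with $b(\pi)$ moves, every move increases $l_{odd}$ by $2$. By induction, every move is then an odd splitting. The identity has Gauss sum $2^n$, so Proposition~\ref{prop:gauss} gives $G(\pi)=2^{n-b(\pi)}>0$. This is a contradiction.
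\end{proof}

\subsection{Counting permutations with even spin parity}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $p$ be a partition of $N$ into odd parts. Let $z_p$ be the order of the centralizer of a permutation of type $p$. There are $\frac{N!}{z_p}\cdot\frac{c(p)-d(p)}2$ pairs of $N$-cycles with profile $p$ and even spin parity. The $n!$ relabelings that fix $0$ act freely on these pairs, and each orbit contains exactly one pair of the form $(\iota,\tau_\pi)$. By Lemma~\ref{lem:dictionary}, the number of $\pi\in S_n$ with profile $p$ and $G(\pi)<0$ is therefore
\begin{equation}\label{eq:count}
\frac{N}{2z_p}\big(c(p)-d(p)\big).
\end{equation}
For $n$ even and $p=(N)$ we have $z_p=N$ and $b(\pi)=n/2$. Theorems~\ref{thm:cd} and~\ref{thm:spin} then give the second assertion.

For any $p$ with odd parts, Theorem~\ref{thm:cd} gives $c(p)\ge2\,n!/(N+1)$. The cycle index of the symmetric group gives
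\[
\sum_{p\text{ with odd parts}}\frac1{z_p}=[x^N]\sqrt{\frac{1+x}{1-x}}=\kappa(\lfloor N/2\rfloor)
\qquad\text{and}\qquad
\sum_{\text{all }p}\frac{2^{l(p)}}{z_p}=N+1 .
\]
Summing \eqref{eq:count} over $p$, we find that the proportion of $\pi$ with $G(\pi)<0$ is at least
\[
\frac N{N+1}\,\kappa(\lfloor N/2\rfloor)-\frac{N(N+1)}{2^{N/2+1}}.
\]
By Stirling's formula, this quantity multiplied by $\sqrt n$ tends to $0.797\ldots$
\end{proof}

\subsection{Two reversed words, proof of Theorem~\ref{thm:two}}

Let $R_L=(L\ldots2\ 1)$ with $L\ge4$ even. Its profile is $(L+1)$, and $\td(R_L)=L/2+1$ by \cite{Christie98,EEKSW01}. Its Gauss sum is
\[
G(R_L)=\sum_k\binom Lk(-1)^{k(k-1)/2}=\operatorname{Re}\,(1+i)^L+\operatorname{Im}\,(1+i)^L ,
\]
which is negative for $L\equiv4,6$ and positive for $L\equiv0,2 \pmod 8$.

Let $\pi$ be the permutation of the theorem. Then $G(\pi)=2\,G(R_L)\,G(R_{L'})<0$. The permutation $\sigma_\pi$ has two odd cycles, supported on $P=\{0,\ldots,L\}$ and $Q=\{L+1,\ldots,n\}$. So $b:=b(\pi)=(L+L')/2$. Sorting the two reversed words separately takes $b+2=(n+3)/2$ moves.

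Suppose that some sorting has at most $b+1$ moves. The increments of $l_{odd}$ belong to $\{-2,0,2\}$ and add up to $2b$. Hence they all equal $2$, except for at most one, which equals $0$.

Say that a move is \emph{mixed} if it cuts gaps of both $P$ and $Q$. Until a mixed move occurs, each move rearranges only one of the two words, and each cycle stays inside $P$ or inside $Q$. Since $\td(R_L)+\td(R_{L'})=b+2$, there must be a mixed move. Consider the first one. Its cuts lie in at least two cycles.

If its increment were $2$, then by Lemma~\ref{lem:cases} it would act on two even cycles, one in $P$ and one in $Q$. Creating a first even cycle in $P$ takes a move with increment other than $2$, and so does creating one in $Q$. This is one too many.

So the first mixed move has increment $0$, and all the other moves have increment $2$. The earlier moves are then odd splittings, and all the cycles are odd when the mixed move occurs. Collapsing three odd cycles has increment $-2$, so the mixed move replaces two odd cycles by two odd cycles. The later moves are again odd splittings.

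By Proposition~\ref{prop:gauss}, the Gauss sum is never positive along this sorting. But it must end with the value $2^n$. This contradiction proves the theorem. \qed

\end{document}
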